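\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Met}{P_2\mathcal{S}_*}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Null}{\mathrm{Null}}

\title{Metastable EHP sequences via nullhomotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nervo's fiber sequence for the $n$-fold suspension in the metastable category, by showing that the functor $\Sigma^n$ forgets a single nullhomotopy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

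\begin{flushright}
\begin{minipage}{0.55\textwidth}
\small\itshape
Can you make no use of nothing, nuncle?

\medskip
\hfill --- William Shakespeare, King Lear
\end{minipage}
\end{flushright}

\medskip

In the metastable range, the failure of the suspension map to be an equivalence is measured by a quadratic construction. Versions of this principle are due to Whitehead \cite{Whitehead}, James \cite{James} and Toda \cite{Toda}, and, for iterated suspensions of general spaces, to Milgram \cite{Milgram}.

Building on Heuts' Tate coalgebras \cite{Heuts}, Nervo \cite{Nervo} studies a category in which the principle holds with no restriction on the range. An object of this \emph{metastable category} $\Met$ is a spectrum $A$ together with a lift
\[\begin{tikzcd}
 & (A^{\otimes 2})^{hC_2} \arrow[d, "\mathrm{can}"] \\
A \arrow[r, "\Delta"'] \arrow[ur, dashed] & (A^{\otimes 2})^{tC_2}
\end{tikzcd}\]
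of its Tate diagonal. The functor forgetting the lift is written $\Sigma^\infty$, and its right adjoint is written $\Omega^\infty$. With $\rho$ the sign representation, the main structural theorem of that paper reads as follows.

\begin{thm*}[{Nervo \cite[lem.~3.1.5, lem.~3.2.1]{Nervo}}]
Let $0 \leq n \leq \infty$. There is a fiber sequence
\[
X \xrightarrow{\ E^n\ } \Omega^n\Sigma^n X \xrightarrow{\ H^n\ } \Omega^\infty\bigl(S(n\rho)_+ \otimes (\Sigma^\infty X)^{\otimes 2}\bigr)_{hC_2}
\]
natural in $X \in \Met$, in which $E^n$ is the unit of $\Sigma^n \dashv \Omega^n$.
\end{thm*}

The original proof passes through a chain of fiber sequences. It first resolves coalgebras over an endofunctor by cofree ones \cite[lem.~3.1.1]{Nervo}. Comparing two such resolutions in a diagram of fiber sequences gives a resolution in any category of lifts \cite[lem.~3.1.3]{Nervo}, and hence the case $n=\infty$. Comparing the resolutions of $X$ and $\Sigma^nX$ in a second diagram gives the case of finite $n$.

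Our proof needs neither the coalgebra resolution nor the two comparisons. It rests on one observation:
\begin{center}
\emph{an $n$-fold desuspension of $Y$ is a nullhomotopy of a natural map of spectra $\theta_Y$.}
\end{center}
A map $\Sigma^nW \to \Sigma^nX$ then carries two nullhomotopies of the same composite, one from $W$ and one from $X$. They form a loop, which is its Hopf invariant $H^n$. To desuspend the map is to identify the two nullhomotopies, that is, to contract the loop. This is the theorem.

Section 1 computes the maps between objects equipped with a nullhomotopy (lem.~\ref{loop}) and sets up the metastable category (lem.~\ref{presentable}). Section 2 proves the observation (lem.~\ref{desuspension}) and reads off the theorem (lem.~\ref{main}). No result of \cite{Nervo} is used. As a by-product, we obtain the space of $n$-fold desuspensions of any object (rem.~\ref{objects}). Section 3, which is not needed for the proof, carries the theorem over to Heuts' compactly generated category and to odd primes.

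The ingredients have a history. Hopf invariants were related to diagonals and cup products by Boardman--Steer \cite{BS}. Their construction as a difference of equivariant diagonals is due to Crabb--James \cite{CJ} and Crabb--Ranicki \cite[sec.~1]{CR}; see also Klein \cite{KleinHopf}. Categories of nullhomotopies, in the form used here, appear in Barkan's work on square-zero extensions \cite{Barkan}. Nervo notes that $\Met$ is such a category over spectra \cite[lem.~2.1.13]{Nervo}, for the obstruction map of Klein \cite{KleinModuli}, and in that case lemma~\ref{loop} amounts to his resolution for $n=\infty$. The closest antecedent of our observation is the case $n=1$ for a single object: $Y$ is a suspension exactly when its diagonal is null. This is \cite[lem.~2.4.3]{Nervo}, a form of a theorem of Berstein--Hilton \cite{BH}, and our proof extends the argument given there. What we add is that this criterion, stated for all $n$ and in families, already contains the EHP sequences.

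\section*{Background}

\subsection*{Conventions}

Category means $\infty$-category, and $\Sp$ is the category of spectra. We quote two facts from \cite{HTT}: a pullback of accessible categories along accessible functors is accessible \cite[prop.~5.4.6.6]{HTT}, and a functor between presentable categories which preserves colimits has a right adjoint \cite[cor.~5.5.2.9]{HTT}.

Let $\Phi$ be a functor between pointed categories with finite colimits which is \emph{reduced}, meaning that $\Phi(0) \simeq 0$. Applying $\Phi$ to the square defining a suspension, and iterating, gives the \emph{assembly map} $\Sigma^n\Phi \to \Phi\Sigma^n$. It is natural in $\Phi$, compatible with composition of functors, and invertible if $\Phi$ preserves finite colimits. For a reduced endofunctor $\Phi$ of $\Sp$ we put $\Phi_n := \Sigma^{-n}\Phi\Sigma^n$, and view assembly as a map $\Phi \to \Phi_n$.

\subsection*{Equivariant tools}

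For a spectrum $A$, with $C_2$ swapping the factors of $A^{\otimes 2}$, we abbreviate
\[
DA := (A^{\otimes 2})_{hC_2} \qquad FA := (A^{\otimes 2})^{hC_2} \qquad TA := (A^{\otimes 2})^{tC_2}
\]
By definition of the Tate construction there is a fiber sequence
\[
D \longrightarrow F \xrightarrow{\ \mathrm{can}\ } T
\]
The functor $T$ is exact \cite[prop.~III.1.1]{NS}. Of the Tate diagonal $\Delta \colon 1 \to T$ \cite[def.~III.1.4]{NS} we use only that it is a natural transformation.

The assembly map of $A \mapsto A^{\otimes 2}$ is induced by the diagonal $S^n \to S^n \wedge S^n \cong \Sigma^nS^{n\rho}$. This is the $n$-fold suspension of the second map in the cofiber sequence
\[
S(n\rho)_+ \longrightarrow S^0 \longrightarrow S^{n\rho}
\]
where $S(n\rho)$ is the unit sphere. Hence the fiber of $DA \to D_nA$ is
\[
K^nA := (S(n\rho)_+ \otimes A^{\otimes 2})_{hC_2}
\]
For $n = \infty$ the same formula gives $K^\infty = D$, as $S(\infty\rho)$ is contractible.

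\section{Nullhomotopies}

This section contains the formal half of the proof. The first subsection shows that forgetting a nullhomotopy produces a fiber sequence of mapping spaces. The second introduces the metastable category and checks that the functors named in the theorem exist.

\subsection{Mapping spaces}

Let $z \colon \Sp \times \Sp \to \Fun(\Delta^1, \Sp)$ send a pair $(A,B)$ to the zero map $A \to B$.

\begin{definition}
Let $\theta \colon Q \to R$ be a natural transformation of functors $\mathcal{B} \to \Sp$. Its \emph{category of nullhomotopies} is the pullback
\[\begin{tikzcd}
\Null(\theta) \arrow[r] \arrow[d, "p"'] & \Sp \times \Sp \arrow[d, "z"] \\
\mathcal{B} \arrow[r, "\theta"'] & \Fun(\Delta^1, \Sp)
\end{tikzcd}\]
Thus a lift of a functor $Y \colon \mathcal{C} \to \mathcal{B}$ along $p$ is a nullhomotopy of $\theta_Y \colon QY \to RY$ in $\Fun(\mathcal{C}, \Sp)$.
\end{definition}

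\begin{lem}\label{loop}
There is a fiber sequence over the zero map
\[
\Map_{\Null(\theta)}(W,X) \xrightarrow{\ p\ } \Map_{\mathcal{B}}(pW,pX) \longrightarrow \Map_{\Sp}(QpW, \Sigma^{-1}RpX)
\]
natural in the objects $W$ and $X$ of $\Null(\theta)$.
\end{lem}

\begin{proof}
The space of maps $z(A,B) \to z(A',B')$ is the pullback of the two zero maps
\[
\Map(A,A') \longrightarrow \Map(A,B') \longleftarrow \Map(B,B')
\]
Naturally in all four spectra, it is therefore
\[
\Map(A,A') \times \Map(B,B') \times \Omega\,\Map(A,B')
\]
On mapping spaces, $z$ is the inclusion of the first two factors, which is the fiber of the projection to the third. Mapping spaces in a pullback of categories are pullbacks, so the claim follows by base change.
\end{proof}

\subsection{The metastable category}

We describe the category through the functors into it, since that is how we will use it.

\begin{definition}\label{metastable}
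The \emph{metastable category} $\Met$ is the pullback of the restriction functor $\Fun(\Delta^2, \Sp) \to \Fun(\Lambda^2_2, \Sp)$ along the functor
\[
\Sp \longrightarrow \Fun(\Lambda^2_2, \Sp) \qquad A \longmapsto \bigl(A \xrightarrow{\Delta} TA \xleftarrow{\mathrm{can}} FA\bigr)
\]
Thus a functor $X \colon \mathcal{C} \to \Met$ is a functor $A \colon \mathcal{C} \to \Sp$ together with a point $L_X$ of the space of lifts
\[
\mathcal{M}(A) := \Map_{/TA}(A, FA)
\]
formed in $\Fun(\mathcal{C}, \Sp)$. We write $U \colon \Met \to \Sp$ for the forgetful functor.
\end{definition}

This agrees with the pullback of coalgebra categories $\Sp \times_{\mathrm{coAlg}\,T} \mathrm{coAlg}\,F$ in \cite[def.~2.1.7]{Nervo}: a functor into the latter is again a functor $A$, a map $L \colon A \to FA$, and a homotopy $\mathrm{can} \circ L \simeq \Delta$.

Since $F$ is the fiber of $T \to \Sigma D$, a lift of $\Delta$ is a nullhomotopy of the composite $\delta \colon 1 \to T \to \Sigma D$. So $\Met \simeq \Null(\delta)$ over $\Sp$, and lemma~\ref{loop} gives a natural fiber sequence
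\begin{equation}\label{stable}
\Map(W,X) \xrightarrow{\ U\ } \Map(UW,UX) \longrightarrow \Map(UW, DUX)
\end{equation}

\begin{lem}\label{presentable}
The category $\Met$ is pointed and presentable, and $U$ preserves colimits. In particular, $\Sigma$ and $U$ have right adjoints $\Omega$ and $\Omega^\infty$.
\end{lem}

\begin{proof}
The category $\Null(\delta)$ is accessible because $D$ and $z$ preserve filtered colimits. Given a small diagram $X \colon I \to \Met$, extend $UX$ to a colimit cone $\bar A \colon I^{\triangleright} \to \Sp$. As $\bar A$ is left Kan extended from $I$, natural transformations out of $\bar A$ are determined by their restriction to $I$. Hence the nullhomotopy of $\delta_{UX}$ extends to one of $\delta_{\bar A}$, and $X$ extends to a cone $\bar X$ lying over $\bar A$. For every object $Z$, the sequence \eqref{stable} exhibits $\Map(\bar X, Z)$ as the fiber of a map of limit cones, so $\bar X$ is a colimit cone. Finally, the initial object lies over $0$, so it is terminal by \eqref{stable}.
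\end{proof}

\begin{rem}\label{notation}
Two points of notation in \cite{Nervo} deserve mention. First, $U$ is called $\Sigma^\infty$ because it is identified there with the stabilization \cite[lem.~2.3.6]{Nervo}. That separate statement enters the original proof only to rename $U$ and its right adjoint, and we neither use nor reprove it (but see subsection~\ref{ind}). Second, $K^nUX$ is written $\Sigma^\infty(S(n\rho)_+ \otimes X^{\otimes 2})_{hC_2}$, using a tensor product on $\Met$ for which $U$ is symmetric monoidal. For any such tensor product the two spectra agree, because $U$ preserves colimits.
\end{rem}

\section{EHP sequences}

The sequence \eqref{stable} exists because $U$ forgets a nullhomotopy. The first subsection shows that the same is true of $\Sigma^n$, and the second deduces the theorem.

\subsection{Desuspensions}

Fix a finite $n \geq 0$, and let $a \colon F \to F_n$ be the assembly map. Assembly maps the fiber sequence $D \to F \to T$ to $D_n \to F_n \to T_n$, and it is invertible on the exact functor $T$. So $a$ has the same fiber as $D \to D_n$, and we get a fiber sequence
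\begin{equation}\label{assembly}
F \xrightarrow{\ a\ } F_n \longrightarrow \Sigma K^n
\end{equation}

\begin{definition}
Let $Y \in \Met$ and put $A := \Sigma^{-n}UY$. The \emph{desuspension obstruction} of $Y$ is the composite
\[
\theta_Y \colon A \xrightarrow{\ \Sigma^{-n}L_Y\ } F_nA \longrightarrow \Sigma K^nA
\]
It is a natural transformation $\theta \colon \Sigma^{-n}U \to \Sigma K^n\Sigma^{-n}U$ of functors $\Met \to \Sp$.
\end{definition}

\begin{lem}\label{desuspension}
There is an equivalence $\Met \simeq \Null(\theta)$ whose composite with the projection $p \colon \Null(\theta) \to \Met$ is $\Sigma^n$.
\end{lem}

\begin{proof}
By the Yoneda lemma it suffices to identify, naturally in $Y \colon \mathcal{C} \to \Met$, the lifts of $Y$ along $\Sigma^n$ with the nullhomotopies of $\theta_Y$. We work in $\Fun(\mathcal{C}, \Sp)$, and each step below is natural in the pair $(\mathcal{C}, Y)$.

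Put $A := \Sigma^{-n}UY$. The functor $\Sigma^n$ commutes with $U$ and is invertible on spectra. Hence the space of lifts of $Y$ is the fiber over $L_Y$ of the map
\[
\Sigma^n \colon \mathcal{M}(A) \longrightarrow \mathcal{M}(\Sigma^nA)
\]
To compute this map, apply naturality of assembly to the commutative triangle $U \to FU \to TU$ of reduced functors on $\Met$. Naturally in $X \in \mathcal{M}(A)$, we obtain a map of triangles
\[\begin{tikzcd}[column sep=huge]
A \arrow[r, "L_X"] \arrow[d, equal] & FA \arrow[r] \arrow[d, "a"] & TA \arrow[d, "\simeq"] \\
A \arrow[r, "\Sigma^{-n}L_{\Sigma^nX}"'] & F_nA \arrow[r] & T_nA
\end{tikzcd}\]
The right square and the outer rectangle are the assembly squares of $\mathrm{can}$ and $\Delta$, so they depend only on $A$. They identify $\mathcal{M}(\Sigma^nA)$ with $\Map_{/TA}(A, F_nA)$ and make $a$ a map over $TA$. The diagram then says that our map is
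\[
a \circ - \ \colon \Map_{/TA}(A, FA) \longrightarrow \Map_{/TA}(A, F_nA)
\]
Its fiber over $\Sigma^{-n}L_Y$ is the space $\Map_{/F_nA}(A, FA)$ of lifts of $\Sigma^{-n}L_Y$ along $a$. By \eqref{assembly}, this is the space of nullhomotopies of $\theta_Y$.
\end{proof}

\begin{rem}\label{objects}
Taking $\mathcal{C}$ to be a point, we see that $Y$ is an $n$-fold suspension exactly when $\theta_Y$ is null. In that case its $n$-fold desuspensions form a torsor under $\Map(A, K^nA)$, where $A = \Sigma^{-n}UY$.
\end{rem}

\subsection{The fiber sequence}

On objects, lemma~\ref{desuspension} is a desuspension criterion. On morphisms, it is the theorem of the introduction.

\begin{lem}\label{main}
Let $0 \leq n \leq \infty$. There is a fiber sequence
\[
X \xrightarrow{\ E^n\ } \Omega^n\Sigma^nX \xrightarrow{\ H^n\ } \Omega^\infty K^nUX
\]
natural in $X \in \Met$, in which $E^n$ is the unit.
\end{lem}

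\begin{proof}
For finite $n$, lemmas~\ref{loop} and~\ref{desuspension} give a fiber sequence
\begin{equation}\label{maps}
\Map(W,X) \xrightarrow{\ \Sigma^n\ } \Map(\Sigma^nW, \Sigma^nX) \longrightarrow \Map(UW, K^nUX)
\end{equation}
natural in $W$ and $X$. For $n = \infty$, where $\Sigma^\infty = U$, this is \eqref{stable}. As functors of $W$, the three terms are represented by $X$, $\Omega^n\Sigma^nX$ and $\Omega^\infty K^nUX$, and the first map is composition with the unit. We conclude by the Yoneda lemma.
\end{proof}

\begin{ex}
Since $S(\rho) = C_2$, we have $K^1A \simeq A^{\otimes 2}$, and the lemma gives the metastable EHP sequence
\[
X \longrightarrow \Omega\Sigma X \longrightarrow \Omega^\infty (UX)^{\otimes 2}
\]
The circle $S(2\rho)$ is obtained from $C_2$ by attaching a free $1$-cell joining the two points. So $K^2A$ is the cofiber of $1 - \tau$, where $\tau$ is the swap map of $A^{\otimes 2}$, and the lemma gives
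\[
X \longrightarrow \Omega^2\Sigma^2 X \longrightarrow \Omega^\infty \bigl((UX)^{\otimes 2}/(1-\tau)\bigr)
\]
\end{ex}

\begin{rem}
The proof also describes $H^n$. Let $g \colon \Sigma^nW \to \Sigma^nX$ be a map, and put $\alpha := \Sigma^{-n}Ug$. Then $g$ exhibits
\[
F\alpha \circ L_W \qquad \text{and} \qquad L_X \circ \alpha
\]
as two lifts along $a$ of the same map $UW \to F_nUX$. The loop formed by the corresponding nullhomotopies is $H^n(g)$. Up to the sign coming from the orientation of the loop, $H^n(g)$ is therefore the difference of the two lifts, viewed as a map to the fiber $K^nUX$ of $a$. For $n = \infty$, with $\mathrm{can}$ in place of $a$, this is the formula for the James--Hopf map in \cite[rem.~3.1.6]{Nervo}.
\end{rem}

\section{Miscellanea}

We close with two other settings to which the proof applies.

\subsection{The compactly generated category}\label{ind}

Definition~\ref{metastable} follows Nervo in allowing all spectra. Heuts' category is instead $\mathrm{Ind}(\mathcal{F})$, where $\mathcal{F} \subseteq \Met$ is the full subcategory of objects with finite underlying spectrum \cite[sec.~6.4]{Heuts}.

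The subcategory $\mathcal{F}$ is closed under finite colimits. Its objects are compact by \eqref{stable}, since $U$ and $D$ preserve filtered colimits. So $\mathrm{Ind}(\mathcal{F})$ is a full subcategory of $\Met$ closed under colimits, and \eqref{maps} restricts to it. By the Yoneda lemma, the theorem holds in $\mathrm{Ind}(\mathcal{F})$, with the right adjoints formed there.

In this category it is quick to see that $U$ is the stabilization. For finite spectra $A$ and $B$, the connectivity of $\Map(A, D_kB)$ tends to infinity with $k$. Hence $\delta_{\Sigma^kA}$ is null for large $k$, and \eqref{stable} gives
\[
\operatorname{colim}_k \Map(\Sigma^kW, \Sigma^kX) \simeq \Map(UW, UX)
\]
for $W, X \in \mathcal{F}$. Thus $U$ identifies the colimit of $\mathcal{F} \xrightarrow{\Sigma} \mathcal{F} \xrightarrow{\Sigma} \cdots$ with the category of finite spectra, and the Ind-completion of this colimit is the stabilization of $\mathrm{Ind}(\mathcal{F})$.

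\subsection{Odd primes}

Sections 1 and 2 apply to any diagram $1 \to T \leftarrow F$ of reduced accessible endofunctors of $\Sp$ with $T$ exact, once $D$ and $K^n$ are defined as the fibers of $F \to T$ and $D \to D_n$. For a prime $p$ we may take $FA = (A^{\otimes p})^{hC_p}$ and $TA = (A^{\otimes p})^{tC_p}$, which is exact by \cite[prop.~III.1.1]{NS}. Then lemma~\ref{main} holds with
\[
K^nA = (S(n\bar\rho)_+ \otimes A^{\otimes p})_{hC_p}
\]
where $\bar\rho$ is the reduced permutation representation on $p$ letters. It also holds after applying the exact functor $(-)^{h\mathbb{F}_p^\times}$ to $F$, $T$ and $K^n$. This gives the odd-primary resolution and intermediate sequences anticipated in \cite[sec.~4.3]{Nervo}.

\end{document}
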